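\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Links-Gould plumbing multiplicativity by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\'opez Neumann and van der Veen that plumbing two surfaces multiplies the top coefficients of the Links-Gould invariants of their boundaries. The invariant of a plumbing satisfies a quadratic equation involving the two summands, the summands cut open, and the doubles of the latter. This equation is the vanishing of one $4\times4$ determinant, and the theorem follows from it by comparing degrees.
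\end{abstract}

\maketitle

\section{Introduction}

The leading coefficient of the Alexander polynomial is multiplicative under plumbing for a simple reason: the Seifert matrix of a plumbing is block triangular. The Links-Gould invariant $LG(L)\in\Z[p^{\pm1},q^{\pm1}]$ of an oriented link \cite{LG} has the same property, although it is not determined by a Seifert matrix. In this paper we derive this property from another piece of elementary linear algebra.
\medskip

Throughout, a \emph{surface} is a non-empty compact oriented surface in $S^3$ without closed components. It may be disconnected. We write $\deg$ for the highest exponent of $p$, with $\deg0=-\infty$. The genus bound of Kohli and Tahar \cite{KT}, as extended in \cite{LNV}, reads $\deg LG(\partial\Sigma)\le1-\chi(\Sigma)$. Accordingly we set
$$\tp(\Sigma,q)=\text{the coefficient of }p^{1-\chi(\Sigma)}\text{ in }LG(\partial\Sigma).$$
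We reprove the main result of \cite{LNV}.

\begin{Theorem}[L\'opez Neumann--van der Veen]\label{thm:main}
Every plumbing $\Sigma$ of two surfaces $\Sigma_1,\Sigma_2$ satisfies
$$\tp(\Sigma,q)=\tp(\Sigma_1,q)\cdot\tp(\Sigma_2,q).$$
\end{Theorem}

No minimality is assumed, and the coefficients may vanish. When $\Sigma$ is genus-minimizing, $\tp(\Sigma,q)$ is the link invariant denoted $\tp(\partial\Sigma,q)$ in \cite{LNV}. A plumbing is genus-minimizing exactly when both summands are \cite{Gabai}, so Theorem \ref{thm:main} contains the statement for links, from which the applications in \cite{LNV} are deduced.
\medskip

Our proof rests on an exact formula. Let $F_i$ be $\Sigma_i$ with the plumbing square cut out, and let $D_i$ be the \emph{double} of $F_i$, formed by gluing $F_i$ to a rotated copy of itself along the two cuts (see Section \ref{sec:plumbing}). Put
$$\ell=LG(\partial\Sigma),\qquad \ell_i=LG(\partial\Sigma_i),\qquad c_i=LG(\partial F_i),\qquad d_i=LG(\partial D_i).$$

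\begin{Theorem}\label{thm:identity}
For every plumbing,
\begin{equation}\label{eq:identity}
(\ell-\ell_1\ell_2-c_1c_2)^2=(d_1-2\ell_1c_1)(d_2-2\ell_2c_2).
\end{equation}
\end{Theorem}

The point is that a double contains no plumbing square, so its Euler characteristic is one more than that of a plumbing of two copies of $\Sigma_i$. The genus bound then makes the right side of \eqref{eq:identity} too small for $\ell$ and $\ell_1\ell_2$ to differ in top degree.

\subsection{Earlier work}
The proof in \cite{LNV} has three stages. Hopf bands are treated first, by a cubic skein relation of Ishii \cite{Ishii}. Next, the tangle of an arbitrary summand is expanded in an explicit basis of a three-dimensional space, and its coordinates are estimated by plumbing on an auxiliary Hopf band. Finally the expansion is inserted into the other summand. We keep the two underlying ingredients of that proof, the dimension three and the genus bound, and replace all three stages by one determinant. To avoid relying on \cite{LNV}, we also deduce the genus bound for arbitrary surfaces from the case of knots, adapting an induction from that paper.

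Anghel, L\'opez Neumann and van der Veen \cite{ALV} have extended Theorem \ref{thm:main} to all Murasugi sums, using PBW bases, universal invariants of bottom tangles and an operator identity checked by computer. Chrisman, Harper, Kohli and Tahar \cite{CHKT} treat Murasugi sums along a Seifert circle of a diagram by means of deformed Seifert matrices. They also report that Ballinger plans a proof for all Murasugi sums based on a state model.

Pairing two tangles by gluing them goes back to Conway \cite{Conway}, whose formula for the Alexander polynomial of a sum of tangles has the shape $\ell=\ell_1\ell_2+c_1c_2$. Equation \eqref{eq:identity} is a three-dimensional counterpart of it. Studying a gluing pairing through doubles is also a familiar idea, see for instance \cite{FKNSWW}.
\medskip

\noindent{\bf Plan of the paper.} Section \ref{sec:plumbing} introduces doubles and tangles. Section \ref{sec:LG} lists the facts we quote about $LG$, and establishes the pairing and the genus bound. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:comments} discusses the scope of the argument.

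\section{Plumbing and doubling surfaces}\label{sec:plumbing}

We work piecewise linearly in $S^3=\R^3\cup\{\infty\}$. The sphere $S=\{z=0\}\cup\{\infty\}$ bounds an upper ball $\BB_+$ and a lower ball $\BB_-$. Orient the square $P=[-1,1]^2\times\{0\}$ counterclockwise. Write $\partial P=a\cup b$, where $a$ consists of the two sides $x=\pm1$ and $b$ of the two sides $y=\pm1$, all with the boundary orientation. A minus sign will denote reversal of orientation.

A surface $\Sigma$ is a \emph{plumbing} of $\Sigma_1$ and $\Sigma_2$ if, up to isotopy and the order of the summands, $\Sigma=\Sigma_1\cup\Sigma_2$ with
$$\Sigma_1\subset\BB_+,\qquad\Sigma_2\subset\BB_-,\qquad\Sigma_i\cap S=P,\qquad P\cap\partial\Sigma_1=b,\qquad P\cap\partial\Sigma_2=a,$$
and all orientations agree on $P$.

\subsection{Doubles}
Let $\rho(x,y,z)=(x,-y,-z)$. This half-turn exchanges $\BB_+$ and $\BB_-$. The image of an oriented object under $\rho$ is always given the transported orientation. Since $\rho$ acts on $P$ as a reflection, $\rho a=-a$ and $\rho b=-b$. Define
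$$F_i=\overline{\Sigma_i\setminus P},\qquad D_i=F_i\cup\rho F_i.$$
The pieces $F_i$ and $\rho F_i$ lie in opposite balls and meet in two boundary arcs, namely $a$ if $i=1$ and $b$ if $i=2$. They induce opposite orientations on these arcs, so $D_i$ is embedded and oriented. Every component of $F_i$ has a boundary circle, which cannot be contained in the two arcs. Hence neither $F_i$ nor $D_i$ has closed components. Each gluing arc lowers the Euler characteristic by one, so
\begin{equation}\label{eq:chi}
\chi(F_i)=\chi(\Sigma_i)+1,\qquad\chi(D_i)=2\chi(F_i)-2=2\chi(\Sigma_i).
\end{equation}

\subsection{Tangles}
A \emph{tangle} will be a compact oriented $1$-manifold, properly embedded in $\BB_+$, whose arcs start at the two corners $\pm(1,-1,0)$ and end at the two corners $\pm(1,1,0)$. Closed components are allowed. As $\rho$ exchanges these two pairs of corners, $X\cup\rho Y$ is an oriented link for any tangles $X,Y$.

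Let $A$ and $B$ be the tangles obtained by pushing the interiors of $a$ and of $-b$ into $\BB_+$. Then $\rho A$ and $\rho B$ are $-a$ and $b$ pushed into $\BB_-$. The links $A\cup\rho A$ and $B\cup\rho B$ are two-component unlinks, and $A\cup\rho B$ is the unknot.

\section{The Links-Gould invariant}\label{sec:LG}

\subsection{Quoted facts}
Our variables are related to the customary ones by $t_0=qp^{-1}$ and $t_1=qp$. Put $u=p+p^{-1}-q-q^{-1}$. Let $H_k$ be the oriented boundary of an unknotted annulus with $k$ left-handed full twists, so that $H_0$ is the unlink and $H_{\pm1}$ are the Hopf links. We use the following facts.
\begin{enumerate}
\item[(a)] Color all strands by the four-dimensional simple $U_q(\mathfrak{gl}(2|1))$-module $V=V_\alpha$, where $q,\alpha$ are generic and $p=q^{2\alpha+1}$. Let $RT$ be the Reshetikhin-Turaev functor, normalized to be independent of framing. If a link $L$ is cut open at any point, $RT$ sends the result to $LG(L)\cdot\mathrm{id}_V$. Moreover $\dim\End(V\otimes V)=3$, since $V\otimes V$ is a direct sum of three non-isomorphic simple modules. See \cite{DeWit,DKL,GPT}.
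\item[(b)] $LG(\text{unknot})=1$, $LG(H_0)=0$, $LG(H_{\pm1})=q^{\pm1}u$ and $LG(H_2)=(3q+q^3)u$. See \cite{DKL,Ishii}.
\item[(c)] A knot $K$ of genus $g$ has $\deg LG(K)\le2g$. Indeed, $LG(K)$ has span at most $4g$ in $p$ \cite[Theorem 1.1]{KT}, and is invariant under $p\mapsto p^{-1}$ \cite{DKL}.
\end{enumerate}

\subsection{A pairing of rank three}
For tangles $X,Y$ define
$$\pr XY=LG(X\cup\rho Y).$$

\begin{lemma}\label{lem:rank}
The pairing is symmetric, and every $4\times4$ matrix $(\pr{X_i}{Y_j})$ is singular.
\end{lemma}

\begin{proof}
The rotation $\rho$ is isotopic to the identity and takes $X\cup\rho Y$ to $Y\cup\rho X$, which gives the symmetry. Now fix $Y$ and cut $X\cup\rho Y$ open at a point of $\rho Y$. By (a), $\pr XY$ is a linear function of $RT(X)$. This vector lies in the three-dimensional space $\Hom(\mathbf1,V\otimes V^*\otimes V\otimes V^*)\cong\End(V\otimes V)$. Thus the four rows of the matrix are linearly dependent for generic $q,\alpha$, and its determinant is the zero Laurent polynomial.
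\end{proof}

\subsection{The genus bound}
We now pass from knots to arbitrary surfaces. The statement is that of \cite[Theorem 3.3]{LNV}, where the same twisted bands are used to reduce to connected surfaces. Running the induction on boundary components instead lets us start from (c) alone.

\begin{proposition}\label{prop:genus}
Every surface $F$ satisfies $\deg LG(\partial F)\le1-\chi(F)$.
\end{proposition}

\begin{proof}
Let $Q_k$ be the band obtained by pushing $-P$ into $\BB_+$, keeping $a$ fixed, and inserting $k$ left-handed full twists. Its two free edges form a tangle $B_k$, with $B_0=B$. We have $\pr AA=0$, $\pr A{B_k}=1$ and $\pr{B_k}{B_l}=LG(H_{k+l})$. We claim that for every tangle $X$,
\begin{equation}\label{eq:band}
2u\,\pr XA=q^{-1}\pr X{B_1}-(q+q^{-1})\pr X{B_0}+q\,\pr X{B_{-1}}.
\end{equation}
(This relation follows from those of Ishii \cite{Ishii}, as shown in \cite{LNV}, but it is quick to check directly.) By (b) it holds for $X=A,B_0,B_1$, where it reads
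$$0=q^{-1}-(q+q^{-1})+q,\qquad 2u=u+u,\qquad 2u=(3+q^2)u-(1+q^2)u.$$
These three tangles have Gram determinant $2LG(H_1)-LG(H_2)\neq0$. By Lemma \ref{lem:rank}, every function $\pr X{-}$ is therefore a $\Q(p,q)$-linear combination of theirs, and \eqref{eq:band} follows.

We induct on the number $m$ of components of $\partial F$. The case $m=1$ is (c). Let $m>1$. Since $F$ has no closed components, $S^3\setminus F$ is connected, so we can attach a band to $F$ which joins two different boundary components and respects the orientation. Thicken this band on its negative side to a ball. After an isotopy the band is $P$, the ball is $\BB_-$, and $F\subset\BB_+$ meets $S$ in $a$. Write $\partial F=X\cup(-a)$ with $X$ a tangle, so that $\pr XA=LG(\partial F)$.

The surface $F\cup\rho Q_k$ has Euler characteristic $\chi(F)-1$, and its boundary $X\cup\rho B_k$ has $m-1$ components. By induction the right side of \eqref{eq:band} has degree at most $2-\chi(F)$. Since $\deg u=1$, we get $\deg LG(\partial F)\le1-\chi(F)$.
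\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Define tangles $T_1,T_2$ by $\partial\Sigma_1=T_1\cup b$ and $\partial\Sigma_2=a\cup\rho T_2$. Then
$$\partial F_1=T_1\cup(-a),\quad\ \partial F_2=(-b)\cup\rho T_2,\quad\ \partial\Sigma=T_1\cup\rho T_2,\quad\ \partial D_i=T_i\cup\rho T_i.$$
Hence the Gram matrix of $A,B,T_1,T_2$, which is symmetric and singular by Lemma \ref{lem:rank}, is
$$\begin{pmatrix}
0&1&c_1&\ell_2\\
1&0&\ell_1&c_2\\
c_1&\ell_1&d_1&\ell\\
\ell_2&c_2&\ell&d_2
\end{pmatrix}.$$
Use the first two rows to clear the lower left $2\times2$ block. The lower right block becomes
$$\begin{pmatrix}
d_1-2\ell_1c_1&\ell-\ell_1\ell_2-c_1c_2\\
\ell-\ell_1\ell_2-c_1c_2&d_2-2\ell_2c_2
\end{pmatrix}.$$
Its determinant must vanish, and this is \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
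Let $n_i=1-\chi(\Sigma_i)$, so that $1-\chi(\Sigma)=n_1+n_2$. Proposition \ref{prop:genus} and \eqref{eq:chi} give
$$\deg\ell_i\le n_i,\qquad\deg c_i\le n_i-1,\qquad\deg d_i\le2n_i-1.$$
So the right side of \eqref{eq:identity} has degree at most $2(n_1+n_2-1)$. As $\Z[q^{\pm1}]$ is a domain, it follows that
$$\deg(\ell-\ell_1\ell_2-c_1c_2)\le n_1+n_2-1.$$
Also $\deg(c_1c_2)\le n_1+n_2-2$. Therefore $p^{n_1+n_2}$ has the same coefficient in $\ell$ as in $\ell_1\ell_2$. The first coefficient is $\tp(\Sigma,q)$, and the second is $\tp(\Sigma_1,q)\cdot\tp(\Sigma_2,q)$.
\end{proof}

\begin{example}
Plumb two positive Hopf bands to obtain the fiber surface of the trefoil. Each $F_i$ is a disk and $\partial D_i=H_2$, so $\ell_i=qu$, $c_i=1$ and $d_i=(3q+q^3)u$. Equation \eqref{eq:identity} gives
$$\ell=q^2u^2+1\pm(q+q^3)u.$$
Either sign yields the top coefficient $q^2$. With the plus sign this is the known value $1-t_0-t_1+t_0^2+2t_0t_1+t_1^2-t_0^2t_1-t_0t_1^2$ of the invariant of the trefoil.
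\end{example}

\section{Further comments}\label{sec:comments}

Section \ref{sec:proof} uses nothing about $LG$ beyond Lemma \ref{lem:rank}, Proposition \ref{prop:genus} and the values $1$ and $0$ on the unknot and the two-component unlink. It applies unchanged to any link invariant with these properties that takes values in $R[p^{\pm1}]$ for a domain $R$. For the Conway-normalized Alexander polynomial the pairing has rank two. The last $2\times2$ matrix above is then zero, and we recover Conway's formula.
\medskip

The argument is specific to plumbing. It works because the orthogonal complement of $A$ and $B$ is a line, on which a pairing is determined up to sign by the two self-pairings. A Murasugi sum along a polygon with six or more sides involves a larger space of tangles, and we do not recover the theorem of \cite{ALV} in that generality.

\end{document}
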